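\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\capa}{\operatorname{cap}}

\title{A short proof of the extremal limit theorem under moderate
long range dependence and moderately heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Samorodnitsky proved a limit theorem, in the space of random
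sup-measures, for a class of long memory infinitely divisible sequences
with subexponential tails in the Gumbel domain of attraction. We give a
short proof under weaker assumptions. Over any macroscopic interval, the
maximum of the sequence is the largest Poisson jump plus a deterministic
shift, up to a negligible error. The upper bound needs only
one-dimensional distributions and convexity, and the lower bound comes
from the Cauchy--Schwarz inequality. We also show that the partial maxima
always converge in the $M_1$ topology, and that they converge in the
$J_1$ topology exactly when the shift is negligible. This corrects the
companion theorem in $D(0,\infty)$.
\end{abstract}

\section{Introduction}

This paper concerns stationary sequences whose memory is long enough to
change the normalization of their maxima. For $n$ independent observations
in the Gumbel maximum domain of attraction, the maximum is centered at the
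quantile $V(n)$ of order $1-1/n$ and scaled by $h(V(n))$, where $h$ is the
auxiliary function of the tail; see \citet{Res87}. Under weak dependence
large values come in clusters of bounded size, and $n$ is replaced by a
constant multiple of $n$ \citep{Lea83}. Under long range dependence the
clusters grow with the sample.

A well studied model of this kind attaches to each jump of an infinitely
divisible noise a path of a null recurrent Markov chain. The jump is felt
whenever the path is at $0$. If the return time has a regularly varying
tail $\overline F$ of index $-\beta$, then a cluster in a sample of size
$n$ has about $m_n=1/\overline F(n)$ elements, and the effective number
of clusters is the wandering rate $w_n\asymp n/m_n$. For noise with
regularly varying tails, the extremes were described by \citet{Sam04},
\citet{OS15}, \citet{LS16} and \citet{SW19}. \citet{CS22} treated
$\beta<1/2$ and lighter tails, such as the lognormal one. They found the
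scaling $h(V(w_n))$ and the centering $V(w_n)+V(m_n)$, whose second term
is the contribution of a second large jump. Later work deals with
semi-exponential tails \citep{CS21} and with $\beta>1/2$ \citep{Che25}.

Our goal is a short proof of the main theorem of \citet{CS22}, their
Theorem~4.1. (Statement numbers refer to the arXiv version of March 2020.)
The original argument rests on quenched estimates for intersections of
renewal sets. It divides a series representation into three ranges of
terms, each requiring fine properties of $V$. We prove instead that,
on every macroscopic interval,
\begin{equation}\label{e:idea}
 \text{maximum of the process}
 =\text{largest jump}+V(m_n)+o_P\bigl(h(V(w_n))\bigr).
\end{equation}
The law of the largest jump is an explicit Poisson void probability. For
the upper bound in \eqref{e:idea}, two inequalities for a single compound
Poisson variable and a union bound over time are enough. For the lower
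bound, we look at the process along the zeros of the path attached to the
largest jump. The Cauchy--Schwarz inequality shows that $k$ such
observations have a maximum as large as that of a constant multiple of
$k$ independent ones. No estimate of the local structure of a renewal set
is needed, and most of the original technical assumptions can be dropped;
see Remark~\ref{r:assumptions}.

Several ideas come from \citet{CS22}: the removal of the small jumps, the
interpretation of $V(m_n)$, and a union bound whose threshold rises as the
leading jump gets smaller. Sharper asymptotics for the probability of
hitting a renewal set than we need are in \citet{CS21}. Our other tools
are classical. They are the Mecke formula, the stopping argument of
\citet{HJ74}, and the bound of a capacity by the reciprocal of an energy.

The method also settles the behavior of the partial maxima in
$D(0,\infty)$. Theorem~4.2 of \citet{CS22} asserts $J_1$ convergence in
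all cases. We prove that this is true if and only if
$V(m_n)=o(h(V(w_n)))$, a condition that fails in one of their examples.
Convergence in $M_1$ always holds.

Section~\ref{s:prelim} collects the background, and Section~\ref{s:model}
describes the processes. The limit theorems are stated and proved in
Section~\ref{s:elt}. Appendices~\ref{a:walk} and~\ref{a:calc} contain
short verifications concerning the renewal process and the quantile
function.

Throughout, an \emph{interval} is a bounded subinterval of $[0,\infty)$ of
positive length, with or without its endpoints. We write
$\xi_n\le o_P(a_n)$ if $\max(\xi_n,0)/a_n\to0$ in probability. The letter
$C$ denotes a finite constant that may depend on the model and on the time
horizon $c$, but on no other parameter.

\section{Preliminaries}\label{s:prelim}

\subsection{Poisson sums with subexponential jumps}

If $N$ is a Poisson process with a $\sigma$-finite mean measure $\lambda$
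and $f\ge0$ is measurable, the Mecke formula \citep[Chapter~4]{LP18}
states that
\begin{equation}\label{e:mecke}
 \EE\sum_{p\in N}f(p,N-\delta_p)=\int\EE f(p,N)\,\lambda(dp).
\end{equation}

Let $\Sigma$ be the sum and $J$ the largest of the points of a Poisson
process on $(1,\infty)$ with a finite mean measure $\nu$. Both are $0$ if
there are no points. Write $\bar\nu(x)=\nu(x,\infty)$. A distribution $H$
is subexponential if $\overline{H*H}(x)\sim2\overline H(x)$ as
$x\to\infty$. If $\nu/\bar\nu(1)$ is subexponential, then by \citet{EGV79}
\begin{equation}\label{e:egv}
 \PP(\Sigma>x)\sim\bar\nu(x),\qquad x\to\infty.
\end{equation}

\begin{lemma}\label{l:two}
For $x,x'\ge1$,
\begin{align}
 \PP(J>x,\ \Sigma-J>x')&\le\bar\nu(x)\,\PP(\Sigma>x'),\label{e:big}\\
 \PP(J\le x,\ \Sigma>3x)&\le\PP(\Sigma>x)^2.\label{e:small}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{e:mecke}, the right side of \eqref{e:big} is the expected number
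of points $p>x$ with $\Sigma-p>x'$. This proves \eqref{e:big}. For
\eqref{e:small}, write $\Sigma=\xi(1)$ for a compound Poisson process
$\xi$ whose largest jump in $[0,1]$ is $J$. Let $\rho$ be the first time
$\xi$ exceeds $x$. On the event in question, $\rho\le1$ and
$\xi(\rho)\le2x$, so $\xi(\rho+1)-\xi(\rho)>x$. Now apply the strong
Markov property.
\end{proof}

\subsection{Null recurrent Markov chains}

Consider an irreducible, aperiodic, null recurrent Markov chain on $\bbz$,
with invariant measure $(\pi_i)$ normalized by $\pi_0=1$. Let $P_i$ be the
law on $E=\bbz^{\bbz}$ of the two-sided chain that is at $i$ at time $0$.
The measure $\mu=\sum_i\pi_iP_i$ is shift invariant. For $y\in E$ put
\[
 I(y)=\{t\in\bbz:y_t=0\},\qquad \tau(y)=\min\{t\ge0:y_t=0\}.
\]
Let $0=S_0<S_1<\cdots$ be the successive visits to $0$ under $P_0$. They
form a random walk with positive steps. By the Markov property, under
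$\mu$ and given $\tau$, the nonnegative elements of $I(y)$ are distributed
as $\tau+S_0,\tau+S_1,\ldots$.

\begin{assumption}\label{a:chain}
The tail $\overline F(n)=\PP(S_1>n)$ is regularly varying with index
$-\beta$, where $0<\beta<1/2$.
\end{assumption}

Define $m_n=1/\overline F(n)$ and the wandering rate $w_x=\mu(\tau\le x)$,
$x\ge0$. Decomposing according to the last zero in $[0,n]$ and using
Karamata's theorem, we get
\begin{equation}\label{e:w}
 w_n=\sum_{k=0}^n\overline F(k)\sim\frac{n}{(1-\beta)m_n},
 \qquad\text{so}\qquad \frac{w_{nv}}{w_n}\to v^{1-\beta},\quad v>0.
\end{equation}
For a finite set $B\subset\bbz$ let
$\capa(B)=\mu\{y:I(y)\cap B\ne\emptyset\}$. The next bound, proved in
Appendix~\ref{a:walk}, is all we need to know about intersections of
zero sets.

\begin{proposition}\label{p:cap}
For all $k\ge1$,
$\ \EE\bigl[1/\capa\{S_0,\ldots,S_{k-1}\}\bigr]\le C/k$.
\end{proposition}

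\subsection{Random closed sets}

By the functional limit theorem for sums of positive i.i.d.\ variables
with a regularly varying tail \citep[Section~7.2]{Res07},
\begin{equation}\label{e:stable}
 \bigl(S_{\lfloor m_nt\rfloor}/n\bigr)_{t\ge0}\Rightarrow(L(t))_{t\ge0}
\end{equation}
in the $J_1$ topology, where $L$ is a $\beta$-stable subordinator. The
closed range $Z$ of $L$ is the $\beta$-stable regenerative set. It
contains $0$ and has Lebesgue measure zero a.s. For intervals
$T_1,\ldots,T_p$ and reals $z_1,\ldots,z_p$, put
\[
 \Phi(B)=\max_{i\le p}e^{-z_i}\one\{B\cap T_i\ne\emptyset\},
 \qquad B\subset\bbr.
\]
A standard consequence of \eqref{e:w} and \eqref{e:stable} is
\begin{equation}\label{e:hit}
 \frac1{w_n}\int_E\Phi\bigl(I(y)/n\bigr)\,\mu(dy)\to
 \int_0^\infty\EE\,\Phi(v+Z)\,(1-\beta)v^{-\beta}\,dv;
\end{equation}
compare \citet[Theorem~5.4]{SW19}. We include the derivation in
Appendix~\ref{a:walk}.

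\subsection{Random sup-measures}

A sup-measure on $[0,1]$ or $[0,\infty)$ is a $[-\infty,\infty]$-valued
function of open sets that turns arbitrary unions into suprema. We use
the sup-vague topology. For weak convergence of random sup-measures it
suffices that their values on every finite family of relatively open
intervals converge jointly in law \citep[Theorem~3.2]{OTV90}.

Let $(U_j,V_j,Z_j)$ be the points of a Poisson process with mean measure
$e^{-u}du\,(1-\beta)v^{-\beta}dv\,\PP(Z\in\cdot)$, $u\in\bbr$, $v>0$. The
limit in our theorem is the random sup-measure
\[
 \cM(B)=\sup\{U_j:(V_j+Z_j)\cap B\ne\emptyset\}.
\]
Computing a void probability gives
\begin{equation}\label{e:Mlaw}
 \PP\bigl(\cM(T_i)\le z_i,\ i\le p\bigr)=
 \exp\Bigl\{-\int_0^\infty\EE\,\Phi(v+Z)\,(1-\beta)v^{-\beta}\,dv\Bigr\}.
\end{equation}
In particular, $\cM(T)$ is a.s.\ finite for every interval $T$. The
process $\cM([0,t])=\max\{U_j:V_j\le t\}$, $t>0$, is the standard Gumbel
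extremal process evaluated at $t^{1-\beta}$.

\section{The stationary infinitely divisible processes}\label{s:model}

Let $\Lambda$ be an infinitely divisible random measure on $E$ with
control measure $\mu$ and constant local characteristic triple
$(\sigma^2,\nu,b)$; see \citet[Chapter~3]{Sam16}. We study the stationary
process
\[
 X_t=\int_E\one\{y_t=0\}\,\Lambda(dy),\qquad t\in\bbz.
\]
Splitting $\nu$ at $1$, we may write
\begin{equation}\label{e:split}
 X_t=\Sigma_t+X_t',\qquad \Sigma_t=\sum_jx_j\one\{t\in I_j\}.
\end{equation}
Here $(x_j,y^{(j)})$ are the points of a Poisson process $N$ on
$(1,\infty)\times E$ with mean measure $\nu\times\mu$, and
$I_j=I(y^{(j)})$. The process $X'$ is stationary and independent of $N$.
The variable $X_0'$ is infinitely divisible and its L\'evy measure
vanishes on $(1,\infty)$, so $\EE e^{X_0'}<\infty$
\citep[Theorem~25.17]{Sat99}. Let
\[
 J_t=\max\{x_j:t\in I_j\}
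\]
be the largest jump felt at time $t$, with $J_t=0$ if there is none.
Since $\mu(y_t=0)=1$, each pair $(\Sigma_t,J_t)$ has the law of the pair
$(\Sigma,J)$ of Lemma~\ref{l:two}.

\begin{assumption}\label{a:tail}
The normalized restriction of $\nu$ to $(1,\infty)$ is subexponential,
and for some $a>0$ and $x_0$,
\[
 \bar\nu(x)\sim a\exp\Bigl\{-\int_{x_0}^x\frac{du}{h(u)}\Bigr\},
 \qquad x\to\infty,
\]
where $h$ is positive, nondecreasing and absolutely continuous, with
$h'(x)\to0$. Moreover, $-\log\bar\nu$ is slowly varying.
\end{assumption}

\begin{remark}\label{r:assumptions}
Assumption~3.1 of \citet{CS22} implies Assumption~\ref{a:tail}, as we
check in Appendix~\ref{a:calc}. Of their conditions (B1)--(B4) on a
function $\zeta$, only the consequence $\zeta\to\infty$ is used. We do not
need their condition on $h(bx)/h(x)$, nor the condition
$\sup_n n\PP(S_1=n)/\overline F(n)<\infty$ in their Assumption~2.1.
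\end{remark}

It is convenient to measure jumps on a scale on which their tail is
exponential. For large arguments define
\[
 q(x)=\int_{x_0}^x\frac{du}{h(u)}-\log a,\qquad g=q^{-1},\qquad
 V(x)=\inf\{v:1/\bar\nu(v)\ge x\}.
\]
The following properties are verified in Appendix~\ref{a:calc}.

\begin{proposition}\label{p:g}
The function $g$ is increasing and convex, and $g'=h\circ g$. As
$s\to\infty$,
\begin{enumerate}
\item[(i)] $\bar\nu(g(s))\sim e^{-s}$ and $V(e^s)=g(s+o(1))$;
\item[(ii)] $g(s+z)=g(s)+(z+o(1))g'(s)$ for every $z\in\bbr$;
\item[(iii)] $g(\theta s)=o(g(s))$ and $g'(\theta s)=o(g'(s))$ for every
$\theta\in(0,1)$, and $s=o(g'(s))$.
\end{enumerate}
\end{proposition}

\section{Extremal limit theorems}\label{s:elt}

Set
\[
 M_n(B)=\max_{t\in nB\cap\bbz}X_t,\qquad
 b_n=V(w_n)+V(m_n),\qquad a_n=h(V(w_n)).
\]

\begin{theorem}\label{t:main}
Under Assumptions~\ref{a:chain} and~\ref{a:tail},
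\[
 \frac{M_n(\cdot)-b_n}{a_n}\Rightarrow\cM(\cdot)
\]
in the space of sup-measures on $[0,1]$, and also in the space of
sup-measures on $[0,\infty)$.
\end{theorem}

\begin{theorem}\label{t:D}
Under the same assumptions, the processes
$Q_n(t)=(M_n([0,t])-b_n)/a_n$, $t>0$, converge weakly to
$(\cM([0,t]))_{t>0}$ in the $M_1$ topology on $D(0,\infty)$. They converge
in the $J_1$ topology if and only if
\begin{equation}\label{e:J1}
 V(m_n)/a_n\to0.
\end{equation}
\end{theorem}

\begin{remark}\label{r:J1}
Condition \eqref{e:J1} fails if
$\bar\nu(x)\sim\exp\{-\exp((\log x)^\alpha)\}$ with $1/2<\alpha<1$; see
Appendix~\ref{a:calc}, or Remark~4.1 of \citet{CS22}. This tail belongs to
their Example~3.2, so their Theorem~4.2 needs the correction above. When
a record jump first appears, the second large jump has not yet been met,
and the running maximum reaches its new level in several steps.
\citet{OS15} describe a similar effect for stable processes, where it is
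caused by kernels other than indicators. Theorem~\ref{t:main} is not
affected.
\end{remark}

We begin by rewriting the normalization. Put $s_n=q(V(w_n))$ and
$r_n=q(V(m_n))$, so that
\[
 b_n=g(s_n)+g(r_n),\qquad a_n=g'(s_n).
\]
By Proposition~\ref{p:g}(i), $e^{s_n}\sim w_n$ and $e^{r_n}\sim m_n$.
Hence, by \eqref{e:w},
\begin{equation}\label{e:sr}
 s_n\sim(1-\beta)\log n,\qquad r_n\sim\beta\log n,\qquad
 e^{s_n+r_n}\sim n/(1-\beta).
\end{equation}
Since $\beta<1-\beta$, Proposition~\ref{p:g} gives, for every fixed $z$,
\begin{gather}
 w_n\,\bar\nu\bigl(g(s_n)+za_n\bigr)\to e^{-z},\label{e:gumbel}\\
 g'(r_n+z)=o(a_n),\qquad g(r_n+z)=g(r_n)+o(a_n),\qquad \log n=o(a_n).
 \label{e:flat}
\end{gather}

Fix a time horizon $c\ge1$. The process $X'$ is easily removed. By
\eqref{e:flat} and $\EE e^{X_0'}<\infty$, a union bound gives
\begin{equation}\label{e:Xprime}
 \max_{0\le t\le cn}X_t'\le o_P(a_n).
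\end{equation}
At a time determined by $N$, the value of $X'$ has the law of $X_0'$, and
so it is $o_P(a_n)$. Using the first time at which $\Sigma$ is maximal,
we conclude that
\begin{equation}\label{e:remove}
 \max_{t\in D_n}X_t=\max_{t\in D_n}\Sigma_t+o_P(a_n)
\end{equation}
for any nonempty sets $D_n\subset[0,cn]\cap\bbz$ determined by $N$.

Define $M_n^\Sigma$ and $M_n^J$ like $M_n$, with $\Sigma_t$ and $J_t$ in
place of $X_t$. Theorem~\ref{t:main} follows from three propositions. The
first identifies the limit, and the other two are the two halves of
\eqref{e:idea}.

\begin{proposition}\label{p:J}
For any intervals $T_1,\ldots,T_p$,
\[
 \Bigl(\frac{M_n^J(T_i)-g(s_n)}{a_n}\Bigr)_{i\le p}
 \Rightarrow\bigl(\cM(T_i)\bigr)_{i\le p}.
\]
\end{proposition}

\begin{proposition}\label{p:upper}
For every integer $K\ge0$,
\[
 \max_{0\le t\le cn}\bigl[\Sigma_t-J_t\vee g(s_n-K)\bigr]
 \le g(r_n)+o_P(a_n).
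\]
\end{proposition}

\begin{proposition}\label{p:lower}
For every interval $T\subset[0,c]$, every $K\ge0$ and every $\vep>0$,
\[
 \PP\Bigl(M_n^J(T)>g(s_n-K),\ \
 M_n^\Sigma(T)<M_n^J(T)+g(r_n)-\vep a_n\Bigr)\to0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $T\subset[0,c]$ be an interval. By Propositions~\ref{p:J}
and~\ref{p:g}(ii),
\begin{equation}\label{e:tight}
 \lim_{K\to\infty}\limsup_{n\to\infty}
 \PP\bigl(M_n^J(T)\le g(s_n-K)\bigr)=0.
\end{equation}
Propositions~\ref{p:upper} and~\ref{p:lower}, with \eqref{e:remove}, then
give
\[
 M_n(T)=M_n^J(T)+g(r_n)+o_P(a_n).
\]
Since $c$ is arbitrary, Proposition~\ref{p:J} shows that
$(M_n(T_i)-b_n)/a_n$, $i\le p$, converge jointly in law to $\cM(T_i)$,
$i\le p$, for any intervals $T_1,\ldots,T_p$.
\end{proof}

We turn to the three propositions.

\begin{proof}[Proof of Proposition~\ref{p:J}]
For large $n$, the probability that $M_n^J(T_i)\le g(s_n)+z_ia_n$ for all
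$i\le p$ is the void probability
\[
 \exp\Bigl\{-\int_E\max_{i\le p}\bar\nu\bigl(g(s_n)+z_ia_n\bigr)
 \one\{I(y)\cap nT_i\ne\emptyset\}\,\mu(dy)\Bigr\}.
\]
By \eqref{e:gumbel} and \eqref{e:hit}, it converges to \eqref{e:Mlaw}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
The left side is nondecreasing in $K$. By \eqref{e:flat} it is therefore
enough to show, for each $K$, that with probability at least
$1-Ce^{-K}-o(1)$,
\begin{equation}\label{e:upper}
 \Sigma_t\le J_t\vee g(s_n-K)+g(r_n+2K+2)
 \quad\text{for all }0\le t\le cn.
\end{equation}
Let $d_n=\lfloor\frac14(1-2\beta)\log n\rfloor$. By \eqref{e:sr},
\begin{equation}\label{e:gap}
 r_n+2d_n\sim\tfrac12\log n,\qquad s_n-d_n\sim\gamma\log n,
 \qquad\text{where }\tfrac12<\gamma=\tfrac34-\tfrac\beta2<1-\beta.
\end{equation}
Lemma~\ref{l:two}, \eqref{e:egv} and Proposition~\ref{p:g}(i) give, for
large $n$ and $0\le k\le d_n$,
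\begin{align*}
 \PP\bigl(J_t>g(s_n-k),\ \Sigma_t-J_t>g(r_n+2k)\bigr)
 &\le Ce^{-s_n-r_n-k}\le Ce^{-k}/n,\\
 \PP\bigl(J_t\le g(s_n-d_n),\ \Sigma_t>3g(s_n-d_n)\bigr)
 &\le Ce^{-2(s_n-d_n)}=o(1/n).
\end{align*}
Thus, with probability at least $1-Ce^{-K}-o(1)$, none of these events
occurs for integers $0\le t\le cn$ and $K\le k\le d_n$. Suppose that none
occurs, and fix $t$.

If $J_t>g(s_n-K)$, then $\Sigma_t\le J_t+g(r_n+2K)$.

If $g(s_n-k-1)<J_t\le g(s_n-k)$ for some $K\le k<d_n$, then
\[
 \Sigma_t\le\psi(k):=g(s_n-k)+g(r_n+2k+2).
\]
By convexity, $\psi'\le2g'(r_n+2d_n+2)-g'(s_n-d_n)$ on $[0,d_n]$. This is
negative for large $n$, by \eqref{e:gap} and Proposition~\ref{p:g}(iii).
Hence $\Sigma_t\le\psi(K)$.

If $J_t\le g(s_n-d_n)$, then $\Sigma_t\le3g(s_n-d_n)\le g(s_n-K)$ for
large $n$, again by \eqref{e:gap} and Proposition~\ref{p:g}(iii).

In all three cases \eqref{e:upper} holds.
\end{proof}

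For the lower bound we observe $\Sigma$ along an independent renewal
sequence.

\begin{lemma}\label{l:sample}
Let $(S_i)$ be independent of $N$, and let $k_n\le m_n$ be integers tending
to infinity. Then
\[
 \max_{i<k_n}\Sigma_{S_i}=g(\log k_n)+o_P(a_n).
\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$, put $v_\pm=g(\log k_n\pm\lambda)$, and let $n$ be large.
By \eqref{e:egv},
\[
 \PP\Bigl(\max_{i<k_n}\Sigma_{S_i}>v_+\Bigr)
 \le k_n\PP(\Sigma_0>v_+)\le Ce^{-\lambda}.
\]
Let $B=\{S_0,\ldots,S_{k_n-1}\}$. Given $B$, the number of $j$ with
$x_j>v_-$ and $I_j\cap B\ne\emptyset$ is Poisson with mean
$\bar\nu(v_-)\capa(B)$. By $e^{-x}\le1/x$ and Proposition~\ref{p:cap},
\[
 \PP\Bigl(\max_{i<k_n}\Sigma_{S_i}\le v_-\Bigr)
 \le\EE e^{-\bar\nu(v_-)\capa(B)}
 \le\frac{C}{k_n\bar\nu(v_-)}\le Ce^{-\lambda}.
\]
Finally, $v_+-v_-\le2\lambda g'(\log m_n+\lambda)=o(a_n)$ by
\eqref{e:flat}, and $\lambda$ is arbitrary.
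\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let $D=nT\cap\bbz$ and $v_n=g(r_n)-\vep a_n$. On the event in question
there is a $j$ with
\[
 x_j>g(s_n-K),\qquad I_j\cap D\ne\emptyset,\qquad
 \max_{t\in I_j\cap D}(\Sigma_t-x_j)<v_n.
\]
By \eqref{e:mecke}, the expected number of such $j$ is
\begin{equation}\label{e:poor}
 \bar\nu\bigl(g(s_n-K)\bigr)\int_{\{I(y)\cap D\ne\emptyset\}}
 \PP\Bigl(\max_{t\in I(y)\cap D}\Sigma_t<v_n\Bigr)\,\mu(dy).
\end{equation}
The factor in front is asymptotic to $e^K/w_n$. By shift invariance we
may take $D=\{0,\ldots,l\}$ with $l\le cn$, and then the integral is over
$\{\tau\le l\}$.

Fix $\eta,\delta\in(0,1)$ and put $k_n=\lfloor\delta m_n\rfloor$. The
paths with $l-\eta n<\tau\le l$ have measure at most $w_{\eta n}$. For the
remaining paths, the zeros $\tau+S_i$, $i<k_n$, all lie in $D$ unless
$S_{k_n}>\eta n$. As $\Sigma$ is stationary, the integral in
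\eqref{e:poor} is at most
\[
 w_{\eta n}+w_{cn}\Bigl[\PP(S_{k_n}>\eta n)
 +\PP\Bigl(\max_{i<k_n}\Sigma_{S_i}<v_n\Bigr)\Bigr].
\]
The last probability tends to $0$ by Lemma~\ref{l:sample}, because
$g(\log k_n)=g(r_n)+o(a_n)$. By \eqref{e:w} and \eqref{e:stable}, the
upper limit of \eqref{e:poor} is at most
\[
 e^K\bigl[\eta^{1-\beta}+c^{1-\beta}\PP(L(\delta)\ge\eta)\bigr].
\]
Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. It remains to treat the
partial maxima as elements of $D(0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{t:D}]
We have already proved that the finite-dimensional distributions of $Q_n$
converge. The paths are nondecreasing and the limit has no fixed
discontinuities. For monotone functions on a compact interval, $M_1$
convergence is equivalent to convergence on a dense set that includes the
endpoints \citep[Corollary~12.5.1]{Whi02}. The $M_1$ statement follows.

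\smallskip
\emph{Sufficiency of \eqref{e:J1}.} Write $\tau_j=\tau(y^{(j)})$. The
points $(\tau_j/n,(x_j-g(s_n))/a_n)$ form a Poisson process. By
\eqref{e:w} and \eqref{e:gumbel}, its mean measure of
$[0,t]\times(z,\infty)$ tends to $t^{1-\beta}e^{-z}$, so it converges
weakly to the process of the points $(V_j,U_j)$. The running maximum is
a.s.\ $J_1$-continuous at this limit, whose time coordinates are distinct
and avoid any fixed point; see the proof of Proposition~4.20 in
\citet{Res87}. Hence
\[
 Q_n^J(t):=\frac{M_n^J([0,t])-g(s_n)}{a_n}\Rightarrow\cM([0,t])
 \quad\text{in the $J_1$ topology.}
\]
It suffices to show that $Q_n-Q_n^J\to0$ in probability, uniformly on
$[1/c,c]$, for every $c>1$. By \eqref{e:tight} we may work on the event
$M_n^J([0,1/c])>g(s_n-K)$. There Proposition~\ref{p:upper} and
\eqref{e:Xprime} give $\sup(Q_n-Q_n^J)\le o_P(1)$.

In the other direction, for each $t\in[1/c,c]$ we have $M_n^J([0,t])=x_j$
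for some $j$ with $x_j>g(s_n-K)$ and $\tau_j\le nt$. For this $j$,
$M_n([0,t])\ge x_j+X'_{\tau_j}$. The expected number of $j$ with
$x_j>g(s_n-K)$, $\tau_j\le cn$ and $X'_{\tau_j}<-\vep a_n$ is
\[
 \bar\nu(g(s_n-K))\,w_{cn}\,\PP(X_0'<-\vep a_n)\to0.
\]
So $\sup(Q_n^J-Q_n)\le g(r_n)/a_n+o_P(1)$, and $g(r_n)/a_n\to0$ by
\eqref{e:J1}.

\smallskip
\emph{Necessity of \eqref{e:J1}.} Suppose that $g(r_n)\ge3\kappa a_n$ for
some $\kappa>0$ along a subsequence, to which we restrict $n$. For $i=1,2$
let
\[
 k_{i,n}=\bigl\lceil\exp q\bigl(g(r_n)-(3-i)\kappa a_n\bigr)\bigr\rceil.
\]
These integers tend to infinity. By convexity and \eqref{e:flat},
\[
 g(\log k_{i,n})=g(r_n)-(3-i)\kappa a_n+o(a_n),\qquad
 r_n-\log k_{i,n}\ge\frac{\kappa a_n}{g'(r_n)}-o(1)\to\infty.
\]
Thus $k_{1,n}\le k_{2,n}=o(m_n)$, and $S_{k_{2,n}}=o_P(n)$ by
\eqref{e:stable}.

Let $\mathcal A_n=(g(s_n),\infty)\times\{\tau\le3n\}$. Let $E_n$ be the
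event that $N$ has exactly one point $(x,y)$ in $\mathcal A_n$, and that
this point satisfies
\[
 z:=(x-g(s_n))/a_n>3\kappa,\qquad n<\tau(y)\le2n.
\]
By \eqref{e:w} and \eqref{e:gumbel}, both $\PP(E_n)$ and
$\PP(N(\mathcal A_n)=0)$ have positive limits. We argue conditionally on
$E_n$. The points outside $\mathcal A_n$ are independent of $(x,y)$, and
their law is that of $N$ given $N(\mathcal A_n)=0$. So
Proposition~\ref{p:upper} and Lemma~\ref{l:sample} remain valid for their
contribution $\widetilde\Sigma_t=\Sigma_t-x\one\{y_t=0\}$.

Put $t_0=\tau(y)-1$, and for $i=1,2$ let $t_i$ be the $k_{i,n}$-th
nonnegative zero of $y$. Then $t_2-t_0=o_P(n)$.
Proposition~\ref{p:upper} with $K=0$ gives
$\max_{0\le t\le3n}\widetilde\Sigma_t\le b_n+o_P(a_n)$. By
Lemma~\ref{l:sample} and stationarity, the maximum of $\Sigma$ over the
zeros of $y$ in $[0,t_i]$ is $x+g(\log k_{i,n})+o_P(a_n)$. With
\eqref{e:remove}, this yields
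\[
 Q_n(t_0/n)\le o_P(1),\qquad Q_n(t_1/n)=z-2\kappa+o_P(1),\qquad
 Q_n(t_2/n)=z-\kappa+o_P(1).
\]
Hence, with probability bounded away from zero, $Q_n$ makes two
consecutive increments larger than $\kappa/2$ in a subinterval of $[1,3]$
of vanishing length. For a $J_1$-tight sequence, the probability of this
tends to zero \citep[Section~13]{Bil99}.
\end{proof}

\appendix

\section{Random walks with regularly varying steps}\label{a:walk}

\begin{proof}[Proof of Proposition~\ref{p:cap}]
Let $u_t=\sum_{l\ge0}\PP(S_l=t)$, so that $\mu(y_s=y_t=0)=u_{|s-t|}$. For
$B=\{S_0,\ldots,S_{k-1}\}$, the Cauchy--Schwarz inequality gives
\[
 k^2=\Bigl(\int_E\#\bigl(I(y)\cap B\bigr)\,\mu(dy)\Bigr)^2
 \le\capa(B)\sum_{i,j<k}u_{|S_i-S_j|}.
\]
Therefore
\[
 \EE\frac1{\capa(B)}\le\frac2k\sum_{l\ge0}\EE u_{S_l}
 =\frac2k\sum_{t\ge0}u_t^2.
\]
The last series counts the expected common points of two independent
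renewal sequences, and its convergence for $\beta<1/2$ is well known; see
e.g.\ \citet{AB16}. We recall the classical Fourier argument, which needs
no local assumption on the steps. Let $\chi(\theta)=\EE(1-\cos\theta S_1)$.
For $0<r<1$,
\[
 \operatorname{Re}\bigl(1-\EE(re^{i\theta})^{S_1}\bigr)\ge\chi(\theta)/2,
\]
because $1-\rho x\ge(1-x)/2$ for $\rho\in[0,1]$ and $x\in[-1,1]$. Since
$\sum_tu_tz^t=(1-\EE z^{S_1})^{-1}$ for $|z|<1$, Parseval's identity and
the limit $r\uparrow1$ give
\[
 \sum_{t\ge0}u_t^2\le\frac2\pi\int_{-\pi}^\pi\chi(\theta)^{-2}\,d\theta.
\]
The function $\chi$ is continuous, and by aperiodicity it is positive on
$[-\pi,\pi]\setminus\{0\}$. As $\theta\to0$,
\[
 \chi(\theta)\ge\PP\bigl(\pi/2<|\theta|S_1\le\pi\bigr)
 \sim(2^\beta-1)\,\PP\bigl(S_1>\pi/|\theta|\bigr).
\]
The integral is finite because $2\beta<1$.
\end{proof}

\begin{proof}[Proof of \eqref{e:hit}]
Choose $c$ so that all $T_i$ lie in $[0,c]$. Only paths with $\tau\le cn$
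contribute to the integral. By \eqref{e:w} and \eqref{e:stable}, under
$\mu(\,\cdot\mid\tau\le cn)$ the process
$(\tau+S_{\lfloor m_nt\rfloor})/n$, whose range is
$(I(y)/n)\cap[0,\infty)$, converges weakly in $J_1$ to $\xi+L(t)$. Here
$\xi$ is independent of $L$ and $\PP(\xi\le v)=(v/c)^{1-\beta}$,
$0\le v\le c$.

On nondecreasing paths, the indicator of visiting $T_i$ is
$J_1$-continuous at every unbounded path whose closed range misses the
endpoints of $T_i$. Indeed, such a path either visits the interior of
$T_i$ or stays at a positive distance from $T_i$. The set $\xi+Z$ misses
any given point a.s., since $\xi$ has a density and $Z$ is Lebesgue null.
The conditional mean of $\Phi(I(y)/n)$ thus tends to $\EE\Phi(\xi+Z)$.
Multiplying by $w_{cn}/w_n\to c^{1-\beta}$ gives \eqref{e:hit}.
\end{proof}

\section{Calculations with the quantile function}\label{a:calc}

\begin{proof}[Proof of Proposition~\ref{p:g}]
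Since $q'=1/h$, we have $g'=h\circ g$, which is positive and
nondecreasing.

(i) The first claim restates $\bar\nu\sim e^{-q}$. It implies
$g(s-\vep)\le V(e^s)\le g(s+\vep)$ for every $\vep>0$ and large $s$, which
is the second claim.

(ii) Since $(\log g')'=h'\circ g\to0$, we have $g'(s+z)/g'(s)\to1$ locally
uniformly in $z$. Integrate in $z$.

(iii) The function $q=-\log\bar\nu+o(1)$ is slowly varying. So
$q(\vep g(s))\sim s$ for every $\vep>0$, and $g(\theta s)\le\vep g(s)$ for
large $s$. Next, for $\theta<\theta'<1$ and large $s$, convexity gives
\[
 (\theta'-\theta)s\,g'(\theta s)\le g(\theta's)=o(g(s)),\qquad
 s\,g'(s)\ge g(s)-g(s/2)\sim g(s).
\]
Hence $g'(\theta s)=o(g'(s))$. In particular $g'(2s)\ge4g'(s)$ for large
$s$, so $g'$ grows at least quadratically.
\end{proof}

We next check Remark~\ref{r:assumptions}. All parts of
Assumption~\ref{a:tail} other than slow variation appear in Assumption~3.1
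of \citet{CS22}. In their notation $g(s)=G(ae^s)$, where
\[
 G(x)=\exp\Bigl\{\int_e^x\frac{\zeta(u)}{u\log u}\,du\Bigr\}
\]
for large $x$, and $\zeta\to\infty$ by their condition (B2). For
$\theta\in(0,1)$ it follows that
\[
 \log\frac{g(s)}{g(\theta s)}\ge
 \log\frac{s+\log a}{\theta s+\log a}\cdot
 \inf_{u\ge ae^{\theta s}}\zeta(u)\to\infty.
\]
Thus $\theta q(x)\le q(\vep x)\le q(x)$ for any $\theta,\vep\in(0,1)$ and
large $x$. So $q$, and with it $-\log\bar\nu$, is slowly varying.

Finally, for the tail in Remark~\ref{r:J1} we can take
$g(s)=\exp\{(\log s)^{1/\alpha}\}$. Then
$g'(s)=g(s)(\log s)^{1/\alpha-1}/(\alpha s)$. Since $\log s_n-\log r_n$ is
bounded,
\[
 \log\frac{V(m_n)}{a_n}=\log\frac{g(r_n)}{g'(s_n)}
 =\log s_n+O\bigl((\log s_n)^{1/\alpha-1}\bigr),
\]
which tends to infinity when $1/2<\alpha<1$.

\end{document}
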